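# Optimal and exactly closed cycling transitions from interfering decay paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interference between spontaneous decay paths was recently proposed as a way to increase the number of photons that an emitter scatters before it is pumped dark. We determine how large this number can be. For any number of excited states, its supremum over all excitation waveforms and intensities equals the best weak-field ratio of total to Raman scattering. A single detuned laser therefore gives unbounded cyclicity at arbitrarily low power in the four-level model of the nickel vacancy center. It also does so in a system where a strong drive saturates at a few tens of photons. Re-excitation enforces a tradeoff between cyclicity and photon rate, whose sharp weak-drive constant we derive. We then remove this tradeoff. Loading an auxiliary state and releasing it with a polarization-shaped pulse closes the transition exactly, at finite power and at a photon rate comparable to the decay rate. We give a necessary and sufficient condition for such a pulse to exist.

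## I. Introduction

Fluorescence readout and laser cooling both require an emitter to scatter many photons before it decays to an undriven state [1,2]. When selection rules do not provide a cycling transition, one can be approximated with a cavity [3], an ac Stark shift [4,5], or interfering excitation pulses [6].

Cornell *et al.* [7] recently proposed using interference between decay paths [8] for this purpose. Their first method uses a strong drive and requires a particular relation between the transition dipole moments (TDMs). Their second dresses the excited states with an auxiliary field, and trades photon number against photon rate. In simulations, both raise the photon number by orders of magnitude. That work leaves open how far a better waveform could go, whether the leak can vanish at finite power, and what happens with three or more decay paths.

This article answers these questions. Section II gives the maximum cyclicity over all excitation waveforms. Section III solves the nickel vacancy model and finds the minimum pulse energy for readout. Section IV shows that the rate tradeoff holds for every preset waveform, and Sec. V constructs a scheme that escapes it.

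Several ingredients are known. Raman scattering is suppressed by interference at large detuning [9,10] and at special detunings [11]. Brumer and Shapiro showed that weak shaped pulses cannot improve on monochromatic light in controlling product ratios [12]. Our first result extends this principle to saturating drives and repeated emission, using the decomposition of fluorescence into intervals between quantum jumps [13]. The pulses of Sec. V are found by inverting the equations of motion, as in photon shaping [14] and leakage cancellation [15], with a standard construction from linear control theory [16]. Hamiltonian control of invariant subspaces of a master equation is treated in general in Ref. [17].

## II. Cycling transitions under an arbitrary drive

Consider a bright ground state $|g_1\rangle$ and a finite excited manifold with Hamiltonian $H_e$ ($\hbar=1$). Decay to $|g_1\rangle$ is described by a matrix $(\Gamma_1)_{jk}\propto\boldsymbol\mu_{e_jg_1}\cdot\boldsymbol\mu^*_{e_kg_1}$, which includes the cross-damping terms. Decay to $|g_2\rangle$, or to any other dark state, is called a leak and is described by $\Lambda=L^\dagger L$. The rank of $L$ is the number of leak channels. We write

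$$\Gamma=\Gamma_1+\Lambda,\qquad K=H_e-\tfrac i2\Gamma ,$$

and assume that every eigenvalue of $K$ has a negative imaginary part. An auxiliary state dressed by a constant field is included as part of the excited manifold.

The laser couples $|g_1\rangle$ to the vector $V(t)=M\epsilon(t)$. Here $M$ contains the TDMs, and $\epsilon(t)$ is a bounded field envelope with one component per available polarization. The Rabi frequency is $\Omega=2|V|$. As in the ideal case of Ref. [7], the laser does not act on the dark states. The density matrix of the remaining states obeys

$$\dot\rho=-i(H\rho-\rho H^\dagger)+r(t)|g_1\rangle\langle g_1|, \tag{1}$$

where $H=K+|V\rangle\langle g_1|+|g_1\rangle\langle V|$ and $r=\mathrm{Tr}\,\Gamma_1\rho$.

The emitter starts in $|g_1\rangle$. For a drive of finite duration, let $N=\int\mathrm{Tr}\,\Gamma\rho\,dt$ be the mean number of photons and $P=\int\mathrm{Tr}\,\Lambda\rho\,dt$ the leak probability. For a drive that stays on, the total photon number $n$ is the figure of merit $n_{ph,g_1}$ of Ref. [7].

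The weak-field response at laser frequency $\omega$ is $x=(\omega-K)^{-1}V$. Define

$$n^*=\sup_{\omega\in\mathbb R,\;V\in\mathrm{Ran}\,M}\ \frac{x^\dagger\Gamma x}{x^\dagger\Lambda x}, \tag{2}$$

omitting points at which the numerator vanishes. The quotient is the Kramers–Heisenberg ratio of total to Raman scattering.

**Result 1.** *The supremum of $n$ over all excitation waveforms is $n^*$. If $n^*$ is finite, every waveform satisfies $N\le n^*P$, at any intensity and even if it is adapted to earlier photon counts. Weak continuous-wave (cw) drives approach the supremum.*

The reason is that, between two jumps, the excited amplitude is a fixed linear filter of the product of the field and the ground-state amplitude. Saturation changes the spectrum entering this filter but leaves the filter unchanged. The proof is in Appendix A.

The optimization over waveforms thus reduces to a search over one frequency and one polarization. The cyclicity is unbounded whenever the Raman amplitude $Lx$ has a real zero with $x^\dagger\Gamma x>0$. At such a zero, Appendix A gives, to leading order in the drive,

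$$n=\frac1{x^\dagger Qx},\qquad r_0=x^\dagger\Gamma x,\qquad Q=\int_0^\infty e^{iK^\dagger t}\Lambda e^{-iKt}dt . \tag{3}$$

Here $r_0$ is the photon rate, and $x^\dagger Qx$ is the probability that the excited amplitude $x$ leaks if left undriven.

Take two excited states with energies $\omega_1$ and $\omega_2=\omega_1+\omega_{\rm ess}$. Let their TDMs to each ground state be parallel, so that $\Gamma_1=\gamma_0vv^\dagger$, $\Lambda=\gamma_0\ell\ell^\dagger$ and $V\propto v$. Suppose a vector $d$ satisfies $\ell^\dagger d=0$ and $(\omega_0-H_e)d\propto v$. Then also $(\omega_0-K)d\propto v$, so $\omega_0$ is a Raman zero. Solving these conditions gives

$$\omega_0=\frac{a_1\omega_2+a_2\omega_1}{a_1+a_2},\qquad a_j=\ell_j^*v_j . \tag{4}$$

This is real whenever $a_1/a_2$ is real. The TDM relation required by the strong-drive method of Ref. [7] is $a_1+a_2=0$, the special case in which the zero lies at infinity. Other real amplitude ratios only move the zero to a finite frequency.

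For example, Ref. [7] considers $v=(1,-\tfrac13)$ and $\ell=(\tfrac13,\tfrac12)$. There a strong drive saturates at a few tens of photons, and an auxiliary state is introduced to do better. This plateau is consistent with the value $409/9\approx45$ of the quotient in Eq. (2) at $\omega\to\infty$.

However, Eq. (4) gives a zero at $\omega_0=\omega_2+\omega_{\rm ess}$, with $d=(3,-2)/\sqrt{13}$. For $\gamma_0\ll\omega_{\rm ess}$ the two levels decay independently, with leak fractions $1/10$ and $9/13$. Hence $d^\dagger Qd=477/1690$. Also $d^\dagger\Gamma d=121\gamma_0/117$ and $|x|^2=13\Omega_1^2/144\omega_{\rm ess}^2$, where $\Omega_1$ is the Rabi frequency of the $g_1$–$e_1$ line. Equation (3) becomes

$$n\simeq39\,(\omega_{\rm ess}/\Omega_1)^2,\qquad n\,r_0\simeq3.7\,\gamma_0 . \tag{5}$$

One laser with $\Omega_1=0.02\,\omega_{\rm ess}$ therefore yields about $10^5$ photons, slowly, with no auxiliary state.

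If the two TDMs to $|g_2\rangle$ are not parallel, then $\Lambda>0$ and $n^*$ is finite. The saturation found in Ref. [7] for that case cannot be removed by any waveform.

## III. Nickel vacancy center

We use the four-level description of the negatively charged nickel vacancy center in a magnetic field tilted by an angle $\theta$ [7,18]. The excited spin state $|e_S\rangle$ is driven from $|g_1\rangle$ and decays back to it. The opposite spin state $|e_O\rangle$ decays to $|g_2\rangle$. Both decay at rate $\gamma$. Their energy difference is $\delta=\omega_{\rm ess}\cos\theta$ and their coupling is $J=\tfrac12\omega_{\rm ess}\sin\theta$.

Let $\Delta_{\rm exc}$ be the detuning from the midpoint of the doublet, and define

$$\zeta=\Delta_{\rm exc}+\delta,\qquad D=\omega_{\rm ess}^2+\gamma^2,\qquad W=\tfrac12D+\tfrac14\Omega^2 .$$

At any power and detuning, the photon number is exactly (Appendix B)

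$$n=\frac{W^2-2\delta\zeta W+D\zeta^2}{2J^2W}. \tag{6}$$

A strong drive at $\Delta_{\rm exc}=0$ gives $n\simeq\Omega^2/8J^2$ and $r_0\simeq\gamma/2$. At any fixed power, a large detuning gives

$$n\simeq\frac{\Delta_{\rm exc}^2}{J^2(1+\Omega^2/2D)},\qquad r_0\simeq\frac{\gamma\Omega^2}{4\Delta_{\rm exc}^2}. \tag{7}$$

High power is thus needed only for speed. Take $\omega_{\rm ess}/2\pi=1.5$ GHz, $\theta=15^\circ$ and $\gamma\ll\omega_{\rm ess}$. A resonant drive with $\Omega/2\pi=50$ GHz gives $n\approx8\times10^3$. The same number is obtained with $\Omega=\omega_{\rm ess}$ and $\Delta_{\rm exc}=14\,\omega_{\rm ess}$. This uses 1100 times less power, at a rate of about $\gamma/700$.

The detuned drive also minimizes the pulse energy $\mathcal E=\int|\Omega|^2dt$. With $N_1=N-P$, every waveform obeys

$$J(N_1-P)-|\delta|\sqrt{N_1P}\le\tfrac12\sqrt{\gamma P\mathcal E}. \tag{8}$$

For $N/P\to\infty$ this reads

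$$\gamma\mathcal E\ge[1-o(1)]\,\omega_{\rm ess}^2\sin^2\theta\ \frac{N^2}{P}. \tag{9}$$

A cw readout with $1\ll N\ll n$ has $P\simeq N/n$ and $\mathcal E\simeq\Omega^2N/r_0$. By Eq. (7), the detuned drive attains Eq. (9) when $\Omega^2\ll D$. The resonant strong drive needs four times this energy.

## IV. Tradeoff between photon rate and cyclicity

In Eqs. (5) and (7), $n$ grows only as $r_0$ falls. Each emission returns the system to $|g_1\rangle$ while the field is on, and the transient that follows can leak. A preset waveform cannot correct this transient, because the emission time is unknown.

Suppose that some excited superpositions do not leak, so that $\ker L\ne\{0\}$, but that none of them is an eigenvector of $K$. The second condition is equivalent to $Q>0$. Define

$$\kappa_0=\max_{d\in\ker L,\ d\neq 0}\frac{d^\dagger\Gamma d}{d^\dagger Qd}. \tag{10}$$

**Result 2.** *Under these conditions, every preset waveform that produces photons has $P>0$. If $|V(t)|\le V_m$, the mean number $N_T=\int_0^Tr\,dt$ of cycling photons emitted in a time $T$ satisfies*

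$$\frac{N_T}{P}\cdot\frac{N_T}{T}\le\kappa(V_m), \tag{11}$$

*where $\kappa(V_m)$ is independent of the waveform and of $T$, and tends to $\kappa_0$ as $V_m\to0$. If $\ker L$ is one-dimensional, $\kappa(V_m)$ is finite for all $V_m$ and grows at most as $V_m^2$.*

The proof in Appendix C follows the antisymmetric part of two copies of $\rho$. This part is generated only by the jumps, so it isolates the transients.

The constant $\kappa_0$ is sharp when $\ker L$ is one-dimensional and there is a Raman zero at a finite real frequency. A cw drive at that zero has $nr_0\to\kappa_0$ by Eq. (3), and $nr_0$ is the left side of Eq. (11) for $1/r_0\ll T\ll n/r_0$. In particular, no weak waveform improves on the value $3.7\gamma_0$ in Eq. (5).

Result 2 also covers the balanced auxiliary scheme of Ref. [7] with a stable auxiliary state. Its dressed superposition does not leak initially, but its two components are damped at different rates, so it is not an eigenvector of $K$. Shaping the excitation field therefore cannot close that transition.

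## V. Closed transitions created by an auxiliary drive

The obstruction disappears if the field that populates the excited states does not act on $|g_1\rangle$.

We use an auxiliary state $|a\rangle$ with the properties assumed in Ref. [7]. It does not decay to the dark states, and relaxation and dephasing between $|a\rangle$ and the excited states are negligible. It may decay to $|g_1\rangle$ at any rate $\gamma_a$. We additionally require that the $g_1$–$a$ transition can be driven. In this section, $K$ refers to the excited states without $|a\rangle$, and we assume $\Gamma>0$.

Each cycle has two steps.

1. **Load.** With the excited states empty, a pulse transfers population from $|g_1\rangle$ to $|a\rangle$.
2. **Release.** With the loading field off, an auxiliary field couples $|a\rangle$ to the excited vector $w(t)=M_a\epsilon_a(t)$ for a time $T$. The matrix $M_a$ of auxiliary TDMs has $p_a$ independent columns.

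During the release, in the frame of the auxiliary carrier, the no-jump amplitudes obey

$$i\dot c_e=Kc_e+wc_a,\qquad i\dot c_a=w^\dagger c_e-\tfrac i2\gamma_ac_a . \tag{12}$$

Call a release pulse *closed* if, starting from $|a\rangle$, it populates the excited states, keeps $Lc_e(t)=0$ throughout, and ends with $c_e(T)=0$. An emission during the release puts the system in $|g_1\rangle$, where no field acts until the next load. The load cannot leak, whatever its pulse area. Repeating a closed pulse therefore gives $P=0$ for any number of cycles, without feedback.

**Result 3.** *A bounded closed release pulse exists if and only if*

$$\mathrm{rank}\,\big[L(\omega-K)^{-1}M_a\big]<p_a\quad\text{for all real }\omega . \tag{13}$$

*In particular, it exists whenever $p_a$ exceeds the number of leak channels. The cyclicity is then infinite at finite power and nonzero photon rate.*

The proof is in Appendix D. Two excited states with parallel TDMs to $|g_2\rangle$ satisfy Eq. (13) if their TDMs to $|a\rangle$ are not parallel. No relation involving the TDMs to $|g_1\rangle$ is needed. Three excited states whose TDMs to $|g_2\rangle$ span a plane satisfy it if their TDMs to $|a\rangle$ are linearly independent. This realizes the cancellation among non-parallel dipoles suggested in Ref. [7].

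For two excited states the pulse has a closed form. Let $d$ be the unit vector with $Ld=0$, and let $b$ be a unit vector orthogonal to it. Tune the carrier so that $d^\dagger H_ed=0$, and write

$$Kd=-\tfrac i2\gamma_d\,d+Jb,\qquad\gamma_d=d^\dagger\Gamma d .$$

Choose any continuous, piecewise smooth angle with $\varphi(0)=\varphi(T)=0$ and $|\varphi|<\pi/2$, and apply

$$w(t)=i\Big[\dot\varphi+\frac{\gamma_d-\gamma_a}{4}\sin2\varphi\Big]d-J\tan\varphi\;b . \tag{14}$$

Substitution in Eq. (12) verifies the exact solution

$$c_e=e^{-\Phi/2}\sin\varphi\;d,\qquad c_a=e^{-\Phi/2}\cos\varphi,$$

$$\Phi(t)=\int_0^t\big(\gamma_d\sin^2\varphi+\gamma_a\cos^2\varphi\big)dt' .$$

The $b$ component of the field cancels the precession into the leaking state. The term in $\sin2\varphi$ compensates for the unequal damping of $d$ and $|a\rangle$. No adiabatic or weak-drive approximation is involved.

To find the rate, take $\gamma_a=0$ and a loading $\pi$ pulse of duration $T_\pi$. Write $\Phi=\Phi(T)$. The population of $|a\rangle$ after successive loads obeys $f_{k+1}=1-e^{-\Phi}f_k$ and tends to $1/(1+e^{-\Phi})$. A fraction $1-e^{-\Phi}$ of it emits in each release, so

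$$r_0=\frac{\tanh(\Phi/2)}{T+T_\pi}. \tag{15}$$

For fast loading and ramps, short cycles and $\varphi$ held near $\pi/2$, this approaches the saturated two-level rate $\gamma_d/2$.

For comparison, take the balanced ground-state TDMs of Ref. [7], with $\gamma_d=2\gamma_0$, $|J|=\omega_{\rm ess}/2$ and $\gamma_0=0.1\,\omega_{\rm ess}/2\pi$, and let the auxiliary TDMs be non-parallel. Ramp $\varphi$ to $\pi/4$ at the rate $0.49\,\omega_{\rm ess}$, hold it for $2/\gamma_d$, and ramp it back. Then $\Phi>1$ and $2|w|<\sqrt2\,\omega_{\rm ess}$, which is the total auxiliary Rabi frequency used in Ref. [7].

With a loading Rabi frequency of $0.25\,\omega_{\rm ess}$, the cycle lasts $2.5/\gamma_d$, and Eq. (15) gives $r_0>0.36\,\gamma_0$ with no leak. The auxiliary scheme of Ref. [7] averages $0.30\,\gamma_0$ over its simulated interval and has a nonzero leak.

## VI. Discussion

We have found the maximum cyclicity available to an arbitrary excitation waveform, the photon rate that it costs, and the condition under which an auxiliary pulse removes the leak altogether. The gains of Secs. II and III need only a change of laser frequency, but they slow the readout.

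The closed scheme keeps a high rate. It needs a drivable $g_1$–$a$ transition and, for a doublet, two auxiliary polarizations. It does not apply to the parallel auxiliary TDMs chosen in the examples of Ref. [7], and we have not identified a specific material for it. Unlike electron shelving, it never moves $|g_2\rangle$, and $|a\rangle$ need only survive for one cycle.

All results are analytic and hold within the stated master equation. Excited-state dephasing and stray driving of $|g_2\rangle$ will limit a real emitter. Small errors in the auxiliary field cause a leak only at second order, because $P$ is smooth, nonnegative and zero for the ideal pulse.

## Appendix A: Photon counting between quantum jumps

Let $U(t,s)$ be the propagator of $H(t)$, and let $\psi_s(t)=U(t,s)|g_1\rangle$ be the no-jump segment that starts at time $s$. Equation (1) gives

$$\rho(t)=\psi_0\psi_0^\dagger+\int_0^tr(s)\,\psi_s\psi_s^\dagger\,ds . \tag{A1}$$

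**Upper bound.** The excited part of a segment obeys

$$i\dot c_e=Kc_e+u,\qquad u=V(t)c_g(t),\qquad c_e(s)=0 .$$

Extend $c_e$ and $u$ by zero to $t<s$. For a drive of finite duration both are square integrable. Their Fourier transforms satisfy $\hat c_e=(\omega-K)^{-1}\hat u$ with $\hat u(\omega)\in\mathrm{Ran}\,M$. By Eq. (2), $\hat c_e^\dagger\Gamma\hat c_e\le n^*\hat c_e^\dagger\Lambda\hat c_e$ at every frequency. Plancherel's theorem then gives

$$\int c_e^\dagger\Gamma c_e\,dt\le n^*\int c_e^\dagger\Lambda c_e\,dt . \tag{A2}$$

Summing over segments with the weights in Eq. (A1) yields $N\le n^*P$.

With feedback, the field in each segment is a definite function of time once the earlier jumps are given. Equation (A2) still holds for each segment and can be averaged over records. For a drive that stays on, truncate it at time $T$, use $P\le1$, and let $T\to\infty$ to obtain $n\le n^*$.

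**Weak cw drive.** In the rotating frame, $|g_1\rangle$ has energy $\omega$ and $V$ is constant. The segments are identically distributed. Hence $n=1/p$ and $r_0=1/\tau$, where $p=\int|Lc_e|^2dt$ and $\tau=\int|\psi|^2dt$.

Scale $V$ by a small factor $\varepsilon$, and assume $x^\dagger\Gamma x>0$. The real number $\omega$ is separated from the spectrum of $K$. Nondegenerate perturbation theory gives one slow eigenvalue $\lambda=\omega+V^\dagger x+O(\varepsilon^4)$. Since $V=(\omega-K)x$, its decay rate is $-2\,\mathrm{Im}\lambda=x^\dagger\Gamma x+O(\varepsilon^4)$. The excited amplitude is

$$c_e(t)=[x+O(\varepsilon^3)]e^{-i\lambda t}-e^{-iKt}x+O(\varepsilon^3e^{-\nu t}),$$

with $\nu>0$ independent of $\varepsilon$. Integration gives

$$p=\frac{x^\dagger\Lambda x}{x^\dagger\Gamma x}+O(\varepsilon^2),\qquad\tau=\frac{1+O(\varepsilon^2)}{x^\dagger\Gamma x}.$$

Every value of the quotient in Eq. (2) is therefore approached, which completes the proof of Result 1.

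If $Lx=0$, the slow leak amplitude is $O(\varepsilon^3)$ and lasts for a time $O(\varepsilon^{-2})$. It contributes $O(\varepsilon^4)$ to $p$, as do the cross terms. Thus $p=x^\dagger Qx+O(\varepsilon^4)$, which is Eq. (3).

## Appendix B: Solution of the four-level system

**Photon number.** Assign energies $\Delta=\Delta_{\rm exc}+\delta/2$, $\delta$ and $0$ to $g_1$, $e_S$ and $e_O$, and take $V=\Omega/2$ real. The matrix $X=\int\psi_0\psi_0^\dagger dt$ obeys $HX-XH^\dagger=-i|g_1\rangle\langle g_1|$.

Write $\alpha=X_{Sg}$, $\beta=X_{Og}$, $\eta=X_{OS}$, $p=\gamma X_{OO}$ and $\tilde p=p/2J$. The diagonal equations give

$$\mathrm{Im}\,\alpha=-1/2V,\qquad\mathrm{Im}\,\eta=-\tilde p,\qquad\gamma X_{SS}=1-p .$$

The off-diagonal equations are

$$V(X_{gg}-X_{SS})+(\delta-\Delta-i\gamma/2)\alpha+J\beta=0, \tag{B1}$$

$$J(X_{SS}-X_{OO})-(\delta+i\gamma)\eta-V\beta=0, \tag{B2}$$

$$J\alpha-(\Delta+i\gamma/2)\beta-V\eta=0 . \tag{B3}$$

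Set $y=V\,\mathrm{Im}\beta$. The imaginary part of Eq. (B1) and both parts of Eq. (B2) give

$$\gamma V\,\mathrm{Re}\,\alpha=\Delta-\delta+2Jy,\qquad\gamma\,\mathrm{Re}\,\eta=\delta\tilde p-y,\qquad\gamma V\,\mathrm{Re}\,\beta=J+\delta y-D\tilde p .$$

The imaginary and real parts of Eq. (B3) then become

$$W\tilde p=J+\zeta y,\qquad(W-\delta\zeta)y=J\delta-(D\zeta-\delta W)\tilde p .$$

Eliminating $y$ gives $\tilde p\,(W^2-2\delta\zeta W+D\zeta^2)=JW$, which is Eq. (6).

The mean interval between photons is $\tau=X_{gg}+1/\gamma$, and the real part of Eq. (B1) fixes $X_{gg}$. It gives $\tau\simeq\Delta^2/\gamma V^2$ at large detuning and $\tau\to2/\gamma$ at large drive.

**Energy bound.** For any segment of any waveform, with $z=\omega+i\gamma/2$,

$$z\hat c_O=J\hat c_S,\qquad z\hat c_S=\hat u+\delta\hat c_S+J\hat c_O .$$

Therefore

$$J|\hat c_S|^2=|\hat c_O||z\hat c_S|\le|\hat c_O|\big(|\hat u|+|\delta||\hat c_S|+J|\hat c_O|\big).$$

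Integrate over $\omega$, sum over segments, and apply the Cauchy–Schwarz inequality. The summed squared norms of $c_S$, $c_O$ and $u$ are $N_1/\gamma$, $P/\gamma$ and $\tfrac14\int|\Omega|^2\rho_{gg}\,dt\le\mathcal E/4$. This gives Eq. (8).

## Appendix C: Derivation of the rate tradeoff

**The leak cannot vanish.** Suppose $P=0$ and $r>0$ on an interval $I$. Let $\mathcal F(t)$ be the subspace of states $\psi$ with $LU(t',t)\psi=0$ for all $t'\ge t$. By Eq. (A1) and continuity, $\mathcal F(t)$ contains $\psi_0(t)$, and it contains $\psi_s(t)$ whenever $r(s)>0$. It therefore contains the range of $\rho(t)$, and also $|g_1\rangle$ for $t\in I$.

For $s\in I$, it follows that $\mathcal F(s)$ contains a nonzero, purely excited vector $x$. The undriven evolution $y(t)=e^{-iK(t-s)}x$ satisfies

$$y(t)=U(t,s)x+i\int_s^tU(t,t')|g_1\rangle\,V^\dagger(t')y(t')\,dt' .$$

Hence $y(t)\in\mathcal F(t)$ for $t\ge s$ in $I$. Then $Ly(t)$ vanishes on an interval and, by analyticity, everywhere. This contradicts $Q>0$.

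**Two copies.** Let $\Pi$ project onto the antisymmetric subspace of two copies, and set $\sigma=\Pi(\rho\otimes\rho)\Pi$. Write $A_2=A\otimes1+1\otimes A$ for any operator $A$, and $g\wedge x=(|g_1\rangle\otimes x-x\otimes|g_1\rangle)/\sqrt2$. Decompose the excited block of $\rho$ as $\rho_{ee}=\sum_kx_kx_k^\dagger$. Equation (1) implies

$$\dot\sigma=-i(H_2\sigma-\sigma H_2^\dagger)+r\sum_k(g\wedge x_k)(g\wedge x_k)^\dagger,\qquad\sigma(0)=0 .$$

Moreover,

$$\mathrm{Tr}\,\Lambda_2\sigma=\mathrm{Tr}\,\Lambda\rho\ \mathrm{Tr}\,\rho-\mathrm{Tr}\,\Lambda\rho^2\le\mathrm{Tr}\,\Lambda\rho .$$

Integrating over time gives

$$P\ge\int ds\,r(s)\sum_kq_2\big(s,x_k(s)\big). \tag{C1}$$

Here $q_2(s,x)=\int_s^\infty\Psi^\dagger\Lambda_2\Psi\,dt$, where $i\dot\Psi=H_2\Psi$ and $\Psi(s)=g\wedge x$.

Write $\Psi=g\wedge y+\xi$, with both copies excited in $\xi$. Then

$$i\dot y=Ky+B^\dagger\xi,\qquad i\dot\xi=K_2\xi+By,$$

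where $By=V\wedge y$, so that $B$ has norm at most $V_m$. Let $\|\cdot\|$ be the $L^2$ norm on $[s,\infty)$. We have $q_2=\|Ly\|^2+\|\Lambda_2^{1/2}\xi\|^2$. The undriven solution $y_0=e^{-iK(t-s)}x$ has $\|Ly_0\|^2=x^\dagger Qx$.

Let $h$, $k_1$ and $k_2$ be the suprema over real $\omega$ of the operator norms of $L(\omega-K)^{-1}$, $(\omega-K)^{-1}$ and $(\omega-K_2)^{-1}$. Plancherel's theorem gives

$$\sqrt{x^\dagger Qx}\le\|Ly\|+hV_m\|\xi\| . \tag{C2}$$

There are two cases.

* If $\ker L$ is one-dimensional, then $\Lambda_2\ge\lambda_1$ on antisymmetric excited pairs, where $\lambda_1$ is the smallest nonzero eigenvalue of $\Lambda$. Equation (C2) and Cauchy–Schwarz give $x^\dagger Qx\le(1+h^2V_m^2/\lambda_1)\,q_2$ for every $V_m$.
* In general, $\|\xi\|\le k_2V_m\|y\|$ and $\|y\|\le\|y_0\|+k_1V_m\|\xi\|$. For $k_1k_2V_m^2\le\tfrac12$, these imply $\|\xi\|\le2k_2V_m\|y_0\|$. Since $Q>0$, $\|y_0\|^2$ is at most a constant times $x^\dagger Qx$. Equation (C2) then gives $x^\dagger Qx\le(1+cV_m^2)\,q_2$ for small $V_m$, with $c$ a constant.

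In either case, Eq. (C1) becomes

$$\int r\,\mathrm{Tr}\,Q\rho_{ee}\,dt\le(1+cV_m^2)P . \tag{C3}$$

Since $\Gamma_1\le\kappa_1Q$ for some $\kappa_1$, we obtain $\int r^2dt\le\kappa_1(1+cV_m^2)P$. The inequality $N_T^2\le T\int r^2dt$ then gives Eq. (11).

**The weak-drive constant.** Take any $\kappa'>\kappa_0$. The form $\kappa'Q-\Gamma_1$ is positive definite on $\ker\Lambda$. Finsler's lemma [19] states that such a form becomes positive on the whole space when a large enough multiple of $\Lambda$ is added. Thus $\Gamma_1\le\kappa'Q+\mu\Lambda$ for some $\mu>0$.

In each segment, $c_e(t)=-i\int e^{-iK(t-t')}V(t')c_g(t')\,dt'$. Minkowski's inequality over the segments, with $\rho_{gg}\le1$, gives $r\le CV_m^2$ for a constant $C$. Combining these facts with Eq. (C3),

$$\int r^2dt\le\big[\kappa'(1+cV_m^2)+\mu CV_m^2\big]P .$$

Letting $V_m\to0$ and then $\kappa'\to\kappa_0$ completes the proof of Result 2.

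## Appendix D: Existence of closed release pulses

Let $F(\omega)=L(\omega-K)^{-1}M_a$.

**Necessity.** For a closed pulse, $e(t)=\epsilon_a(t)c_a(t)$ is nonzero and has compact support. Its Fourier transform is entire, so it vanishes only at isolated points. The condition $Lc_e=0$ gives $F(\omega)\hat e(\omega)=0$. Hence $F$ has rank below $p_a$ for almost every real $\omega$, and for all real $\omega$ by continuity of its minors.

**Sufficiency.** If Eq. (13) holds, $F$ has a nonzero kernel vector over the field of rational functions. Clearing denominators gives nonzero polynomial vectors $x(\omega)$ and $e(\omega)$ with

$$(\omega-K)x(\omega)=M_ae(\omega),\qquad Lx(\omega)=0 .$$

Choose a smooth nonzero function $f$ supported inside $(0,T)$, and set

$$c_e=x(i\partial_t)f,\qquad u=M_a\,e(i\partial_t)f .$$

Then $i\dot c_e=Kc_e+u$ and $Lc_e=0$. The amplitude $c_e$ vanishes at both ends of the pulse, and it is not identically zero because $\hat c_e=x\hat f$.

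It remains to realize $u$ as $wc_a$. Define $c_a=\sqrt m\,e^{i\chi}$ by

$$\dot m=2\,\mathrm{Im}(u^\dagger c_e)-\gamma_am,\qquad\dot\chi=-\frac{\mathrm{Re}(u^\dagger c_e)}{m},$$

with $m(0)=1$ and $\chi(0)=0$. The source term for $m$ is quadratic in $f$, so $m>0$ on $[0,T]$ once $f$ is scaled down sufficiently. The field $w=u/c_a$ is then smooth, bounded and in the range of $M_a$. The two equations above are the imaginary and real parts of the second of Eqs. (12) multiplied by $c_a^*$. The pulse is therefore closed, and it emits with probability $\int c_e^\dagger\Gamma c_e\,dt>0$.
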